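\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-fluid Theory with Rigorous Error Bounds for the Rotational Constants of the OCS-H$_2$ Complex in $^4$He Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a local two-fluid formula for the full moment of inertia tensor of OCS-H$_2$ in any number of helium atoms, and bound its error against the exact quantized levels. The OCS molecule rotates and translates freely, and no rigid coupling, exchange-length cutoff or azimuthal average is used. The tensor is a ground-state average in a variationally chosen body frame that depends symmetrically on all helium atoms. For every $J$, the asymmetric rotor with this tensor bounds the lowest $2J+1$ exact levels from above. When these levels are isolated it also bounds them from below, with an error whose leading term is the centrifugal distortion. A weaker statement holds without any gap. The helium contribution is the integral of a non-negative local tensor, and it splits exactly into hydrodynamic, circulating and fluctuating parts. In a ring model of the solvated complex the formula is exact, while the exchange-length estimator cannot distinguish full helium following from none. The results are analytical; numerical constants for the solvated complex are not computed.
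\end{abstract}

\maketitle

\section{Introduction}

Molecules and complexes in helium droplets show rigid-rotor spectra, often with moments of inertia several times larger than in the gas phase. OCS-H$_2$ is a demanding test of any theory of this effect, because its whole tensor has been measured.\cite{grebenev01} The principal moments are 199, 297 and 399 amu\,\AA$^2$, and the $a$ axis makes an angle $\alpha=39^\circ$ with the OCS axis.

Kwon and Whaley\cite{kwon03} calculated this tensor from the two-fluid formula
\begin{equation}
I_{\mu\nu}=I^{\rm complex}_{\mu\nu}
+m\!\int\!\rho_{ns}(\vec x)\,(x^2\delta_{\mu\nu}-x_\mu x_\nu)\,d\vec x ,
\label{eq:old}
\end{equation}
where $m$ is the helium mass and $\rho_{ns}$ is the density of atoms in short permutation cycles around a fixed OCS molecule. They found 246, 328 and 352 amu\,\AA$^2$, with $\alpha=7.5^\circ$. They also pointed out two difficulties of principle. A scalar $\rho_{ns}$ cannot represent a tensor response (see also Ref.~\onlinecite{callegari01}). In addition, the response to slow classical rotation is a different quantity from the spacing of quantized levels.

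Local area estimators\cite{draeger03,kwon06} remove the first difficulty, and linear response is now the standard form of two-fluid theory.\cite{zeng14} The second difficulty remains. It is shared by the hydrodynamic model,\cite{callegari99} which Lehmann tested on two coupled planar rotors and found to be exact only for an infinitely heavy molecule.\cite{lehmann01} Rotational levels can instead be fitted to imaginary-time correlation functions,\cite{spectral} or obtained from the angulon model of a rotor coupled to harmonic bath modes.\cite{angulon} We know of no result that bounds the difference between a two-fluid tensor and the levels of the microscopic Hamiltonian.

Here we prove such a bound. We replace Eq.~(\ref{eq:old}) by
\begin{equation}
I=I^{\rm OCS}+I^{\rm H_2}+\int \mathcal N(\vec x)\,d\vec x ,
\label{eq:new}
\end{equation}
where $\mathcal N$ is a positive semidefinite tensor. If the three lowest $J=1$ levels are isolated, they lie below $B+C$, $A+C$ and $A+B$ by at most an explicit amount $\eta$. Each rotational constant is thus controlled separately. Apart from the gap, all inputs are properties of the $J=0$ problem.

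Several ingredients are borrowed. Trial states that multiply the exact ground state go back to Feynman and were applied to rotation by Leggett and by Lekner.\cite{trial} Averages of the inverse inertia tensor in the Eckart frame have been used for dimers, including OCS-H$_2$.\cite{eckart} That frame needs a reference geometry, which a liquid lacks, and finding an optimal frame for floppy systems has been noted as an open problem.\cite{matyus} We treat the frame as a gauge\cite{littlejohn97} and fix it by minimization. The result is a weighted version of the Coulomb frames of geometric analysis,\cite{helein} and a non-Abelian analogue of the corrector in diffusion theory.\cite{kipnis86} The last step of the lower bound adapts the method of Temple and N.~J. Lehmann.\cite{temple}

Section~\ref{sec:method} constructs the frame and proves the bounds. Section~\ref{sec:free} calibrates the method against known results. Section~\ref{sec:helium} derives Eq.~(\ref{eq:new}) and compares it with earlier theories, and Section~\ref{sec:disc} discusses its scope.

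\section{Methodology}
\label{sec:method}

We set $\hbar=1$. A configuration $q$ consists of the unit vector $\vec n$ along the OCS axis and the positions of OCS, H$_2$ and $N$ helium atoms, with the total center of mass at the origin. The kinetic energy defines the metric
\begin{multline}
\dot q\cdot\dot q=I_0|\dot{\vec n}|^2+m_{\rm OCS}|\dot{\vec r}_{\rm OCS}|^2\\
+m_{\rm H_2}|\dot{\vec r}_0|^2+m\sum_{i=1}^N|\dot{\vec r}_i|^2 .
\label{eq:metric}
\end{multline}
Gradients and dot products on configuration space refer to this metric, so that $H=-\frac12\nabla^2+V$.

The potential $V$ is invariant under rotations and helium permutations. It may have hard cores. On the remaining open region, assumed connected, it is locally bounded and bounded below. We include in the OCS-H$_2$ core a narrow double cone about the OCS axis, so that the complex always defines a plane. This cone is far from the H$_2$ density peak, which lies at a polar angle of $106^\circ\pm8^\circ$.\cite{kwon03} We assume a normalized ground state $\Psi_0$ with finite mean square radius. It is then unique and positive, and hence invariant under rotations and permutations. Brackets $\langle\cdots\rangle$ denote averages over $\Psi_0^2$.

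Write a state as $\Psi_0u$ and let $\mathcal H=\Psi_0^{-1}(H-E_{\rm gs})\Psi_0$. Multiplying the equation for $\Psi_0$ by $\Psi_0|u|^2$ and integrating by parts shows that $\mathcal H$ has the quadratic form
\begin{equation}
\mathcal E(u)=\tfrac12\langle|\nabla u|^2\rangle .
\end{equation}
Bounded functions with finite $\mathcal E$ are dense in the energy norm. We call such a function a \emph{scalar} if it is invariant under rotations and helium permutations.

Let $D$ be the spin-$J$ representation, with Hermitian generators $J_\mu$. A multiplet of angular momentum $J$ corresponds to a permutation-symmetric column of $2J+1$ functions obeying $u(Oq)=D(O)u(q)$ for every rotation $O$. The levels of $\mathcal H$ on these columns, defined by the min-max principle, are the exact excitation energies $E_1\le E_2\le\cdots$ at this $J$.

\emph{Choice of frame.} A \emph{frame} is a rotation matrix $F(q)=(\vec f_1,\vec f_2,\vec f_3)$ that is symmetric in the helium atoms and satisfies $F(Oq)=OF(q)$ and $\langle|\nabla F|^2\rangle<\infty$. One example is the frame $F_0$ defined by $\vec n$ and the OCS-H$_2$ plane, whose gradient is bounded. A general frame depends on the helium positions as well.

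Along any motion, the body components of the angular velocity of $F$ are $e^\mu\cdot\dot q$. Here $e^1=\sum_j (\vec f_3)_j\nabla(\vec f_2)_j$, and $e^2$, $e^3$ follow cyclically. We define
\begin{equation}
\gamma_{\mu\nu}(q)=e^\mu\cdot e^\nu,\qquad I=\langle\gamma\rangle^{-1}.
\label{eq:I}
\end{equation}
Let $\xi^\nu$ be the rigid rotation of the whole cluster about $\vec f_\nu$ at unit rate. The frame turns with the cluster, so
\begin{equation}
e^\mu\cdot\xi^\nu=\delta_{\mu\nu}.
\label{eq:dual}
\end{equation}
Hence $\gamma$ is positive definite and $I$ exists. The rotational constants $A\ge B\ge C$ of the frame are the eigenvalues of $\frac12\langle\gamma\rangle$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Some frame minimizes $A+B+C$. For every scalar $\chi$, a minimizing frame satisfies}
\begin{equation}
\langle e^\mu\cdot\nabla\chi\rangle=0 .
\label{eq:harm}
\end{equation}

\noindent\emph{Proof.} We have $A+B+C=\frac14\langle|\nabla F|^2\rangle$. On compact subsets of the allowed region $\Psi_0$ is bounded away from zero. By Rellich's theorem, a minimizing sequence therefore has a subsequence that converges almost everywhere, with weakly convergent gradients. The limit is a rotation matrix with the required symmetries, and it is a minimizer by weak lower semicontinuity.

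Now turn this frame about its own axis $\vec f_\mu$ through the angle $t\chi$, with $\chi$ real. This adds $t\nabla\chi$ to $e^\mu$ and rotates the other two fields into each other. Thus $\langle{\rm tr}\,\gamma\rangle$ changes by $2t\langle e^\mu\cdot\nabla\chi\rangle+t^2\langle|\nabla\chi|^2\rangle$, and the linear term must vanish. $\square$
\medskip

We call any frame obeying Eq.~(\ref{eq:harm}) \emph{harmonic}. In a harmonic frame the Coriolis matrix elements between the ground state and all other $J=0$ states vanish, however large the zero-point motion.

\emph{Bounds on the levels.} Fix $J\ge1$ and any frame. Define
\begin{gather}
X=-i\sum_\mu e^\mu J_\mu,\nonumber\\
Q=\tfrac12X^\dagger\!\cdot X=\tfrac12\sum_{\mu\nu}\gamma_{\mu\nu}J_\mu J_\nu,
\qquad K=\langle Q\rangle .
\end{gather}
Then $\nabla D(F)=D(F)X$. The matrix $K$ is the rigid asymmetric rotor with tensor $I$, and we write its eigenvalues as $\lambda_1\le\cdots\le\lambda_{2J+1}$.

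To measure the departure from rigidity, let $Y$ be any matrix-valued vector field such that
\begin{equation}
\langle\chi\,(Q-K)\rangle+\tfrac12\langle\nabla\chi\cdot X\rangle
=\tfrac12\langle\nabla\chi\cdot Y\rangle
\label{eq:Y}
\end{equation}
for all scalars $\chi$. With $\|\cdot\|$ the matrix norm and $\epsilon>0$, put
\begin{gather}
\tau=\tfrac12\|\langle Y^\dagger\!\cdot Y\rangle\|,\qquad
\tau'=\tfrac14\|\langle (X^\dagger\!\cdot Y)^\dagger(X^\dagger\!\cdot Y)\rangle\|,\nonumber\\
S=\tau+\tau'/\epsilon .
\end{gather}
If $\gamma$ is bounded and the ground state is isolated among the $J=0$ states, the left side of Eq.~(\ref{eq:Y}) is bounded by a multiple of $\mathcal E(\chi)^{1/2}$. The Riesz theorem then supplies a $Y$ with finite $\tau$ and $\tau'$.

For a harmonic frame the second term in Eq.~(\ref{eq:Y}) vanishes. We may then take $Y=\nabla G$ with $\mathcal HG=Q-K$, which gives
\begin{equation}
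\tau=\Big\|\int_0^\infty\!\big\langle (Q-K)\,e^{-t\mathcal H}(Q-K)\big\rangle\,dt\Big\|
\label{eq:tau}
\end{equation}
whenever the integral is finite. Here $\mathcal H$ acts only on $J=0$ functions.

\medskip
\noindent\textbf{Theorem 2.} \emph{The following hold for every $N$, every $J\ge 1$ and every frame.}

(a) \emph{$E_k\le\lambda_k$ for $k=1,\dots,2J+1$.}

(b) \emph{Let $w$ be a unit eigenvector of $K$ with eigenvalue $\lambda$. The distribution $P$ of excitation energy in the state $\Psi_0D(F)w$ has mean $\lambda$, and}
\begin{equation}
\int\frac{(E-\lambda)^2}{E+\epsilon}\,dP(E)\le S .
\label{eq:width}
\end{equation}

(c) \emph{If $E_{2J+2}\ge\Delta>\lambda_{2J+1}$, then for $k=1,\dots,2J+1$}
\begin{equation}
\lambda_k-\eta\le E_k\le\lambda_k,\qquad
\eta=\frac{(\sqrt{\tau\Delta}+\sqrt{\tau'})^2}{\Delta-\lambda_{2J+1}} .
\label{eq:main}
\end{equation}

\noindent\emph{Proof.} For constant columns $w$ put $Uw=D(F)w$. The map $U$ is an isometry into the sector $J$, and $\mathcal E(Uw)=w^\dagger Kw$. This gives the mean in (b), and the min-max principle gives (a).

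Next consider the residual
\[
r(u)=\mathcal E(u,Uw)-\langle u^\dagger UKw\rangle ,
\]
where $u$ is any bounded function of finite energy in the sector. We can write $u=D(F)\chi$ with $\chi$ a column of scalars, and then $\nabla u=D(F)(\nabla\chi+X\chi)$. Using Eq.~(\ref{eq:Y}) for each entry,
\begin{align*}
r(u)&=\tfrac12\langle\nabla\chi^\dagger\!\cdot X\rangle w+\langle\chi^\dagger(Q-K)\rangle w\\
&=\tfrac12\langle\nabla\chi^\dagger\!\cdot Y\rangle w\\
&=\tfrac12\langle\nabla u^\dagger\!\cdot D(F)Y\rangle w-\tfrac12\langle\chi^\dagger X^\dagger\!\cdot Y\rangle w .
\end{align*}
The Cauchy-Schwarz inequality gives
\begin{align}
|r(u)|^2&\le\Big(\sqrt{\tau\,\mathcal E(u)}+\sqrt{\tau'\langle|u|^2\rangle}\Big)^2|w|^2\nonumber\\
&\le S\,\big[\mathcal E(u)+\epsilon\langle|u|^2\rangle\big]\,|w|^2 .
\label{eq:res}
\end{align}
On the other hand, $r(u)$ is the inner product of $(\mathcal H+\epsilon)^{1/2}u$ with
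\[
z=(\mathcal H+\epsilon)^{1/2}Uw-(\mathcal H+\epsilon)^{-1/2}U(K+\epsilon)w .
\]
The vectors $(\mathcal H+\epsilon)^{1/2}u$ are dense, so Eq.~(\ref{eq:res}) implies $\langle|z|^2\rangle\le S|w|^2$. For an eigenvector $w$ this is Eq.~(\ref{eq:width}).

For general $w$, write $K_\epsilon=K+\epsilon$. Expanding the square gives
\[
\langle|z|^2\rangle=w^\dagger\big[K_\epsilon U^\dagger(\mathcal H+\epsilon)^{-1}UK_\epsilon-K_\epsilon\big]w ,
\]
and therefore
\begin{equation}
U^\dagger(\mathcal H+\epsilon)^{-1}U\le K_\epsilon^{-1}+SK_\epsilon^{-2}.
\label{eq:resolvent}
\end{equation}

To prove (c), set $\eta_\epsilon=S(\Delta+\epsilon)/(\Delta-\lambda_{2J+1})$. We claim that $E_k\ge\lambda_k-\eta_\epsilon$. Since $E_k\ge0$, we may assume the right side is positive. Choose $0\le\sigma<\lambda_k-\eta_\epsilon$ and let
\begin{align*}
g(E)&=\frac{(E-\sigma)(E-\Delta)}{E+\epsilon}\\
&=E-\sigma-\Delta-\epsilon+\frac{(\sigma+\epsilon)(\Delta+\epsilon)}{E+\epsilon}.
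\end{align*}
By Eq.~(\ref{eq:resolvent}),
\[
U^\dagger g(\mathcal H)U\le g(K)+S(\sigma+\epsilon)(\Delta+\epsilon)K_\epsilon^{-2}.
\]
The right side is diagonal in the eigenbasis of $K$. For $l\ge k$ we have $\sigma<\lambda_l$, so its $l$th entry is at most
\[
\frac{S(\Delta+\epsilon)-(\lambda_k-\sigma)(\Delta-\lambda_{2J+1})}{\lambda_l+\epsilon}<0 .
\]
Thus $g(\mathcal H)$ is negative on a subspace of dimension $2J+2-k$. For $E\ge0$, $g$ is negative only on $(\sigma,\Delta)$, so this interval contains at least $2J+2-k$ levels. At most $2J+1$ levels lie below $\Delta$, and hence $E_k>\sigma$. This proves the claim. Finally, $\inf_\epsilon\eta_\epsilon=\eta$. $\square$
\medskip

For $J=1$ the $\lambda_k$ are $B+C$, $A+C$ and $A+B$. Define spectroscopic constants from the exact levels by $A_s=(E_2+E_3-E_1)/2$ and its analogues. Then (c) gives
\begin{equation}
-\eta\le A_s-A,\;\;B_s-B,\;\;C_s-C\le\eta/2 .
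\label{eq:ABC}
\end{equation}
The matrix in Eq.~(\ref{eq:tau}) is quartic in $J_\mu$ and is the usual second-order expression for centrifugal distortion. For a harmonic frame and large $\Delta$, the error $\eta\approx\tau$ therefore reflects a real departure of the spectrum from rigid-rotor form.

\section{Rotational Constants of Free OCS-H$_2$ and of Two Coupled Rotors}
\label{sec:free}

We first test Eq.~(\ref{eq:I}) on the inertial defect $I_c-I_a-I_b$ of the free complex. Let $\vec r$ join OCS to H$_2$ at angle $\theta$ from $\vec n$, and let $m_r$ be the reduced mass. Put $g_0=1/I_0$, $g_1=\langle1/m_rr^2\rangle$ and $c=g_0/(g_0+g_1)$. As a trial frame, turn $F_0$ in its plane toward H$_2$ through $c(\theta-\langle\theta\rangle)$. The normal component of $\langle\gamma\rangle$ is $(1-c)^2g_0+c^2g_1$, so $I_c=1/g_0+1/g_1$. The in-plane block of $\gamma$ is the inverse of the instantaneous in-plane inertia tensor,
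\[
\gamma_\parallel=\frac{1}{\sin^2\theta}\Big(\frac{\vec n\,\vec n^{\,T}}{m_rr^2}+\frac{\hat r\,\hat r^T}{I_0}\Big).
\]
For an estimate, neglect correlations between $r$ and $\theta$ and work to first order in the variance $\sigma_\theta^2$. With $W=\langle1/\sin^2\theta\rangle$, the trace of $\langle\gamma_\parallel\rangle$ is $W(g_0+g_1)$ and its determinant is $Wg_0g_1[1+4c(1-c)\sigma_\theta^2]$. Their ratio is $I_a+I_b$, so
\begin{equation}
I_c-I_a-I_b\approx4c(1-c)\,\sigma_\theta^2\,I_c .
\end{equation}
This recovers the known bending contribution to the defect.\cite{herschbach64}

The values $r=3.63\pm0.33$~\AA\ and $\sigma_\theta=8.5^\circ$ of Ref.~\onlinecite{kwon03} give $I_c=108.2$ amu\,\AA$^2$, $c=0.232$ and a defect of 1.7 amu\,\AA$^2$. The close-coupling moments quoted there give 2.5, and the two sets of rigid-coupling moments give 0.0 and 0.5. Even this simple frame captures about two thirds of an effect that a rigid mass distribution cannot produce.

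A second test includes helium that follows the molecule only in part. Both theorems hold for planar rotation, with the frame replaced by an angle $\Theta$ and one level for each $J$. In Lehmann's model\cite{lehmann01} a molecule $(I_1,\theta_1)$ interacts with a helium ring $(I_2,\theta_2)$ through a potential of period $2\pi/N$ in $x=\theta_2-\theta_1$. Let an overbar denote the uniform average over $x$, and let $p(x)$ be the ground-state density with $\overline p=1$. Define Leggett's factor $f_s=1/\overline{p^{-1}}$, and now put $c=I_2/(I_1+I_2)$ and $I_r=cI_1$.

For $\Theta=\theta_1+\beta(x)$ with $\beta$ periodic,
\[
\gamma=\frac1{I_1+I_2}+\frac{(\beta'-c)^2}{I_r}.
\]
Equation~(\ref{eq:harm}) makes $p\,(\beta'-c)$ constant, and periodicity fixes the constant to be $-cf_s$. It follows that
\begin{equation}
I-I_1=\frac{(1-f_s)I_2}{1+f_sI_2/I_1}.
\end{equation}
The numerator is the hydrodynamic prediction. The denominator accounts for Lehmann's numerical finding that this prediction is too large unless $I_1\gg I_2$.

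Equation~(\ref{eq:Y}) is solved by $Y=-J^2c^2f_s\,(s/p)\nabla x$, where $s'=f_s/p-p$. Both $f_s/p$ and $p$ are positive with mean one, so the integration constant can be chosen to make $|s|\le\pi/N$. Hence
\begin{equation}
\tau=\frac{J^4c^4f_s^2}{2I_r}\,\overline{s^2/p}
\;\le\;\lambda\Big(\frac{\pi cJ}{N}\Big)^2\frac{f_sI_2}{I_1+f_sI_2}.
\end{equation}
For Lehmann's parameters $I_1=I_2$ and $N=8$, this gives $\tau<0.02\lambda$ at $J=1$ for every coupling strength.

For a closer estimate, take the model profile $p\propto\exp(1.23\cos8x)$, for which $f_s\approx\frac12$, and keep the first harmonic of $s$. Then $\tau\approx1.8\times10^{-3}B_1$, where $B_1=1/2I_1$. This agrees with the peak distortion constant, $1.8\times10^{-3}B_1$, that Lehmann obtained by diagonalization. At this coupling $\tau$ is about 0.2\% of the level, while the hydrodynamic increment is too large by about 50\%.

\section{Rotational Constants of OCS-H$_2$ in Helium}
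\label{sec:helium}

We now put Eq.~(\ref{eq:I}) in local form. For a constant vector $\vec\omega$, define two velocity fields on configuration space,
\begin{equation}
v=\sum_{\mu\nu}\omega_\mu I_{\mu\nu}e^\nu,\qquad \xi=\sum_\mu\omega_\mu\xi^\mu .
\end{equation}
Under the flow $v$ the frame turns with angular velocity $\vec\Omega(q)=\gamma I\vec\omega$, whose mean is $\vec\omega$. Let $\vec x_i$ and $\vec v_i$ be the position of atom $i$ and its velocity in this flow, both resolved along the axes of $F$. Define the local tensor $\mathcal N$ by
\begin{equation}
\vec\omega\cdot\mathcal N(\vec x)\,\vec\omega=m\Big\langle\sum_{i=1}^N\delta(\vec x-\vec x_i)\,|\vec v_i|^2\Big\rangle .
\end{equation}
The tensors $I^{\rm OCS}$ and $I^{\rm H_2}$ are defined by averaging the corresponding terms of Eq.~(\ref{eq:metric}) with $\dot q=v$. Let $\rho(\vec x)$ be the helium density in the frame. Let $\vec u(\vec x)$ and $\vec\omega_{\rm loc}(\vec x)$ be the means of $\vec v_1$ and $\vec\Omega$ given $\vec x_1=\vec x$.

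\medskip
\noindent\textbf{Theorem 3.} \emph{For every frame, Eq.~(\ref{eq:new}) holds and all its terms are positive semidefinite. The reduction from the mean classical tensor is}
\begin{equation}
\vec\omega\cdot(I^{cl}-I)\,\vec\omega=\langle|\xi-v|^2\rangle\ge0 .
\label{eq:slip}
\end{equation}
\emph{For a harmonic frame the helium term splits as}
\begin{multline}
\int\vec\omega\cdot\mathcal N\vec\omega\;d\vec x
=m\!\int\!\rho\,|\vec\nabla\phi|^2d\vec x
+m\!\int\!\rho\,|\vec u-\vec\nabla\phi|^2d\vec x\\
+m\sum_i\big\langle|\vec v_i-\vec u(\vec x_i)|^2\big\rangle ,
\label{eq:split}
\end{multline}
\emph{where $\phi$ is a weak solution of}
\begin{equation}
\vec\nabla\cdot\big[\rho\,(\vec\nabla\phi-\vec\omega_{\rm loc}\times\vec x)\big]=0 .
\label{eq:hydro}
\end{equation}

\noindent\emph{Proof.} By Eq.~(\ref{eq:I}), $\langle v\cdot v\rangle=\vec\omega\cdot I\langle\gamma\rangle I\vec\omega=\vec\omega\cdot I\vec\omega$. Separating the terms of Eq.~(\ref{eq:metric}) gives Eq.~(\ref{eq:new}). By Eq.~(\ref{eq:dual}), $v\cdot\xi=\vec\omega\cdot I\vec\omega$ in every configuration. Since $\langle\xi\cdot\xi\rangle=\vec\omega\cdot I^{cl}\vec\omega$, Eq.~(\ref{eq:slip}) follows.

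For smooth $h$ of compact support, $\chi=\sum_ih(\vec x_i)$ is a scalar. Along $v$ we have $\dot{\vec x}_i=\vec v_i-\vec\Omega\times\vec x_i$. The identity $\langle v\cdot\nabla\chi\rangle=0$ from Eq.~(\ref{eq:harm}) therefore reads
\[
\int\rho\,(\vec u-\vec\omega_{\rm loc}\times\vec x)\cdot\vec\nabla h\;d\vec x=0 .
\]
Let $\vec\nabla\phi$ be the orthogonal projection of $\vec u$ onto the closure of these gradients in $L^2(\rho)$. It satisfies the same identity, which is Eq.~(\ref{eq:hydro}). The three pieces $\vec\nabla\phi$, $\vec u-\vec\nabla\phi$ and $\vec v_i-\vec u$ are mutually orthogonal, which gives Eq.~(\ref{eq:split}). $\square$
\medskip

The earlier theories can be located within this one. Equation~(\ref{eq:old}) results if the complex moves rigidly and each atom either moves rigidly or stays at rest, with the same choice for every axis. The hydrodynamic model\cite{callegari99} keeps the first term of Eq.~(\ref{eq:split}) and replaces $\vec\omega_{\rm loc}$ by $\vec\omega$.

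Linear response is the limit of a heavy rigid complex with tensor $I_h$, as a formal expansion shows. Turn $F_0$ through the small rotation vector $mI_h^{-1}\vec\Phi(\vec x_1,\dots,\vec x_N)$. To leading order in $I_h^{-1}$, Eq.~(\ref{eq:I}) adds to $(I_h)_{\mu\mu}$ the amount
\[
m\sum_i\big\langle2(\hat\mu\times\vec x_i)\cdot\vec\nabla_i\Phi_\mu-|\vec\nabla_i\Phi_\mu|^2\big\rangle .
\]
Its maximum over $\Phi_\mu$ is $2\langle\Psi_0|L_\mu(H-E_{\rm gs})^{-1}L_\mu|\Psi_0\rangle$, where $L_\mu$ is the helium angular momentum. This is the helium moment of inertia that area estimators measure at $T=0$.

The exchange-length estimator has a different low-temperature limit. Confine the cluster to a container and count cycles of at most $\ell\le N$ atoms as non-superfluid. As $T\to0$, $e^{-(H-E_{\rm gs})/k_BT}$ tends in trace norm to the projector on $\Psi_0$, which is unchanged by permutations. All permutations then become equally likely, independently of the positions, as is well known.\cite{ceperley95} In a uniformly random permutation, the cycle containing a given atom has each length $1,\dots,N$ with probability $1/N$. Therefore
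\begin{equation}
\rho_{ns}(\vec x)\to(\ell/N)\,\rho(\vec x),
\label{eq:limit}
\end{equation}
whatever the interactions. The simulations of Ref.~\onlinecite{kwon03} need not be near this limit. The levels, however, do not depend on temperature, so Eq.~(\ref{eq:old}) has no general relation to them.

A model of the axial rotation makes the difference explicit. In the solvated complex, H$_2$ shares a ring around the OCS axis with helium atoms.\cite{grebenev01,kwon03} Place H$_2$ and $N$ atoms on a circle of radius $R$, at angles $\theta_0,\dots,\theta_N$, with any bounded He-He interaction.

If the atoms cannot pass the H$_2$ molecule, then $x_i=\theta_i-\theta_0$ stays in $(0,2\pi)$. With $M=m_{\rm H_2}+Nm$, the angle
\[
\Theta=\theta_0+\frac mM\sum_ix_i
\]
is a permutation-symmetric frame. Its gradient is the rigid rotation divided by $MR^2$, so it is harmonic and $\gamma=1/MR^2$ is constant. If instead H$_2$ does not interact with the atoms, $\Theta=\theta_0$ is harmonic and $\gamma=1/m_{\rm H_2}R^2$. In both cases $Y=0$, and Theorem 2(b) shows that the rotor states are exact eigenstates.

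The helium contribution is thus exactly $NmR^2$ in the first case and zero in the second. Equations~(\ref{eq:old}) and (\ref{eq:limit}) give $\ell mR^2$ in both.

With five atoms and $R=3.45$~\AA, the H$_2$ distance from the axis found in Ref.~\onlinecite{kwon03}, the blocked ring has $MR^2=263$ amu\,\AA$^2$. The measured axial moment is $I_a\cos^2\alpha+I_b\sin^2\alpha=238$ amu\,\AA$^2$. This suggests, but does not prove, that blocking of the ring accounts for most of the axial inertia.

\section{Discussion}
\label{sec:disc}

We have obtained a local, tensorial two-fluid formula directly from the microscopic Hamiltonian, together with bounds on each of the three rotational constants. The proofs use the complex only to supply one frame $F_0$. They apply equally to any rigid nonlinear molecule in $^4$He or para-H$_2$, whether heavy or light.

The expected accuracy can be judged from measured distortion constants. For bare OCS in droplets the distortion constant is about $2\times10^{-3}$ of the gas-phase $B$,\cite{grebenev00,lehmann01} which shifts the $J=1$ level by about 1\%. If OCS-H$_2$ is similar, $\tau$ is at the percent level, compared with errors of 10--23\% in the individual moments from Eq.~(\ref{eq:old}). This is only an expectation. We have not evaluated $I$, $\tau$ or $\tau'$ for realistic potentials, and we have not proved that $\tau$ and $\tau'$ are finite for the exact minimizing frame.

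Evaluating $I$ requires only samples of $\Psi_0^2$. One can rotate $F_0$ through a sum of one-atom terms, or a more flexible symmetric function, and minimize $\langle{\rm tr}\,\gamma\rangle$. Neither permutation sampling nor analytic continuation is needed, and Theorem 2 applies to every trial frame. For $J=1$ the rotor states are the principal axes $\vec f_a,\vec f_b,\vec f_c$ multiplied by $\Psi_0$. Their dipole amplitudes $d_\mu=\langle\vec n\cdot\vec f_\mu\rangle$ give the estimate $\tan\alpha=|d_b/d_a|$.

The gap in Theorem 2(c) is a hypothesis suited to small clusters. In large droplets, translation of the complex produces other low $J=1$ levels, and one should use part (b) with a frame that stays close to $F_0$. Equation~(\ref{eq:width}) limits the weight farther than $b$ from $\lambda$ to $\delta=S(\lambda+\epsilon+b)/b^2$. By the triangle inequality, the dipole spectrum then has weight at least $(|d_\mu|-\sqrt\delta)^2$ within $b$ of the predicted line, provided $|d_\mu|>\sqrt\delta$. This statement depends on droplet size only through the quantities shown. Its accuracy is of order $\sqrt S$, however, and obtaining accuracy of order $S$ without a gap remains open.

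\end{document}
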